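\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}_h}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Transmission eigenvalue-free regions by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We give a short proof of Vodev's theorem on the location of the
interior transmission eigenvalues of a strictly concave domain. It rests on
Green's formula, Rellich's identity and an inequality for Hermitian forms on
${\bf C}^2$, and requires no parametrix. The concavity is not used, and we obtain
the eigenvalue-free region in its sharp form $\re\lambda\ge 0$,
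$|\im\lambda|\ge C(\re\lambda+1)^{1/2}$.

\section{Introduction and statement of results}

Fix a bounded connected open set $\Omega\subset{\bf R}^d$, $d\ge 2$, whose
boundary $\Gamma$ is of class $C^\infty$, and write $\nu$ for the outward unit
normal. Given strictly positive functions $c_j,n_j\in C^\infty(\overline\Omega)$,
$j=1,2$, the transmission eigenvalues are the numbers
$\lambda\in{\bf C}\setminus\{0\}$ for which some pair $(u_1,u_2)\neq(0,0)$
satisfies
\begin{equation}\label{itp}
\left\{
\begin{array}{ll}
(\nabla c_j\nabla+\lambda n_j)u_j=0 &\mbox{in }\Omega,\quad j=1,2,\\
u_1=u_2,\quad c_1\partial_\nu u_1=c_2\partial_\nu u_2 &\mbox{on }\Gamma.
\end{array}
\right.
\end{equation}

\begin{Theorem}\label{main}
Suppose that
\begin{equation}\label{iso}
c_1=c_2,\quad \partial_\nu c_1=\partial_\nu c_2,\quad n_1\neq n_2
\quad\mbox{at every point of }\Gamma,
\end{equation}
or that
\begin{equation}\label{aniso}
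(c_1-c_2)(c_1n_1-c_2n_2)<0\quad\mbox{at every point of }\Gamma.
\end{equation}
Then, for some constant $C>0$, the region
\begin{equation}\label{region}
\left\{\lambda\in{\bf C}:\ \re\lambda\ge 0,\ \
|\im\lambda|\ge C(\re\lambda+1)^{1/2}\right\}
\end{equation}
contains no transmission eigenvalue.
\end{Theorem}

\noindent
{\bf Remark 1.} The main theorem of Vodev's paper \cite{V2} has the exponent
$\frac12+\varepsilon$ in place of $\frac12$, and assumes in addition that
$\Gamma$ is strictly concave for both Hamiltonians $c_jn_j^{-1}|\xi|^2$. It
follows from Theorem \ref{main}, with a constant independent of $\varepsilon$.
The exponent $\frac34+\varepsilon$ had been obtained for all domains in
\cite{V1}.

\medskip
\noindent
{\bf Remark 2.} Our contribution is the proof. Vodev himself removed the
concavity and the $\varepsilon$ in \cite{V3}, under (\ref{aniso}), and under
(\ref{iso}) with $c_1\equiv c_2\equiv 1$ in $\Omega$. He also observed there
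that the exponent $\frac12$ cannot be lowered in general.

\medskip
\noindent
{\bf Remark 3.} Through the work of Petkov and Vodev \cite{PV}, eigenvalue-free
regions control the remainder in the Weyl formula for the transmission
eigenvalues. We refer to \cite{V2} and \cite{V3} for this application, and to
\cite{V1} for the half-plane $\re\lambda<0$.

\medskip
The proofs in \cite{V1}, \cite{V2} and \cite{V3} all approximate the two
Dirichlet-to-Neumann maps at high frequency. In \cite{V2} this is done near the
glancing set with a symplectic normal form and Airy functions. The simplest
earlier proof we know, that of \cite{V3}, replaces this step by a priori
estimates. It still needs a parametrix with complex phase in the hyperbolic
region, and the parametrix of \cite{V1} in the elliptic region, including its
subprincipal term when $c_1=c_2$.

We estimate instead a single number, the energy flux $\Phi$ of a solution of
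(\ref{itp}) through $\Gamma$. Section 2 shows that $\Phi$ controls both the
solution and its Cauchy data. Section 3 recalls the little semi-classical
calculus that we need. The main observation is in Section 4: any microlocalized
combination of $u_j$ and its normal derivative is again an approximate solution,
so by Green's formula its flux is almost non-negative. This holds in the same
way at hyperbolic, elliptic and glancing points. In Section 5 we add finitely
many of these inequalities and find $\Phi=0$. The glancing set appears only as a
one-line case of the algebraic Lemma \ref{alg}.

Several of the ideas have earlier sources. Green's formula and a Rellich
identity are applied to microlocalized solutions in \cite[Section 3]{V3}, which
is the closest earlier argument, and in \cite{V4}. The patching of Hermitian
forms in Section 5 is in the spirit of the symmetrizers of Kreiss \cite{K} and
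the energy method of Sakamoto \cite{S} for hyperbolic mixed problems. Comparing
the Rellich identities \cite{R} of two media is a familiar device for
transmission problems \cite{EFV}, and multipliers were used in \cite{NN} to prove
the discreteness of the transmission eigenvalues. Passing to a fourth order
problem for $u_1-u_2$ when $c_1=c_2$ is classical, see \cite{RS}, \cite{HKOP}.
No result of these papers is assumed below. We use only textbook facts about
elliptic regularity and pseudo-differential operators, stated where they are
needed.

\section{A priori estimates for the Cauchy data}

Let $\lambda\neq0$, $\re\lambda\ge0$. Write $\lambda=k^2$ with $\im k\ge 0$, and
set
$$\kappa=\im k,\qquad h=|k|^{-1},\qquad z=h^2\lambda,\qquad
P_j=h^2\nabla c_j\nabla+zn_j.$$
Then $z$ lies in the compact set $Z=\{z\in{\bf C}:|z|=1,\ \re z\ge0\}$, and
\begin{equation}\label{par}
h\kappa\le 1,\qquad |z-1|=h^2|k|\,|k-\bar k|=2h\kappa.
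\end{equation}
We will show that (\ref{itp}) has only the zero solution when $\kappa$ is large.
So we assume that $\kappa$ exceeds a large constant; in particular $h$ is small.
All constants, including those implied by $\lesssim$ and ${\cal O}$, are
independent of $k$ and of the functions being estimated. We put
$$\|v\|_m^2=\sum_{|\alpha|\le m}\|(h\partial)^\alpha v\|_{L^2(\Omega)}^2,\qquad
\|f\|_{1,\Gamma}^2=\|f\|_\Gamma^2+\|h\nabla_\Gamma f\|_\Gamma^2,$$
where $\nabla_\Gamma$ is the tangential gradient, and $\|\cdot\|_\Gamma$,
$\langle\cdot,\cdot\rangle$ are the norm and the scalar product of
$L^2(\Gamma)$. The {\it flux} of $v\in C^\infty(\overline\Omega)$ for the $j$-th
equation is
$$\Phi_j(v)=\re\left\langle ik^{-1}c_j\partial_\nu v,v\right\rangle.$$

\begin{lemma}
Let $\sigma:\Gamma\to\{1,-1\}$ be locally constant. For all
$v\in C^\infty(\overline\Omega)$ and $j=1,2$,
\begin{equation}\label{green}
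\left|\Phi_j(v)-\kappa\int_\Omega\left(c_j|h\nabla v|^2+n_j|v|^2\right)\right|
\le h^{-1}\|P_jv\|_0\|v\|_0,
\end{equation}
\begin{equation}\label{rellich}
\left|\int_\Gamma\sigma\left(|c_jh\partial_\nu v|^2
-c_j^2|h\nabla_\Gamma v|^2+c_jn_j|v|^2\right)\right|
\lesssim\kappa\|v\|_1^2+h^{-2}\|P_jv\|_0^2.
\end{equation}
\end{lemma}

{\it Proof.} We drop the index $j$. Green's formula reads
$$\langle c\partial_\nu v,v\rangle
=\int_\Omega\left(c|\nabla v|^2-k^2n|v|^2+h^{-2}(Pv)\bar v\right).$$
Multiply by $ik^{-1}$ and take real parts. Since $\re(ik^{-1})=h^2\kappa$ and
$\re(-ik)=\kappa$, we get (\ref{green}).

Let $X$ be a smooth real vector field on $\overline\Omega$ equal to
$\sigma c\nu$ on $\Gamma$. Then
\begin{multline*}
{\rm div}\left(2h^2c\re\left((X\bar v)\nabla v\right)
-\left(c|h\nabla v|^2-n|v|^2\right)X\right)\\
=2\re\left((Pv+(1-z)nv)X\bar v\right)+{\cal O}\left(|h\nabla v|^2+|v|^2\right).
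\end{multline*}
Integrate over $\Omega$. The left-hand side gives the boundary integral in
(\ref{rellich}). By (\ref{par}), the right-hand side gives
${\cal O}(h^{-1}\|Pv\|_0\|v\|_1+\kappa\|v\|_1^2)$. This proves (\ref{rellich}).
\eproof

From now on $(u_1,u_2)$ is a solution of (\ref{itp}). It is smooth up to the
boundary (see Remark 4 below). Its two components have the same Cauchy data and
the same flux:
$$f=u_j|_\Gamma,\qquad g=ik^{-1}c_j\partial_\nu u_j|_\Gamma,\qquad
\Phi=\re\langle g,f\rangle=\Phi_j(u_j).$$
Set $E=\|u_1\|_1+\|u_2\|_1$.

\begin{prop}\label{apriori}
If (\ref{iso}) or (\ref{aniso}) holds, there is a constant $C_0>0$ such that
\begin{equation}\label{ap}
\kappa E^2+\|f\|_{1,\Gamma}^2+\|g\|_\Gamma^2\le C_0\Phi.
\end{equation}
\end{prop}

{\it Proof.} By (\ref{green}) we have $\kappa E^2\lesssim\Phi$, and by
(\ref{rellich}) with $\sigma=1$ we have
$\|g\|_\Gamma^2\lesssim\|f\|_{1,\Gamma}^2+\kappa E^2$. So it is enough to prove
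\begin{equation}\label{f1}
\|f\|_{1,\Gamma}^2\lesssim\kappa E^2.
\end{equation}
Under either hypothesis, $c_1n_1-c_2n_2$ does not vanish on $\Gamma$, and its
sign $\sigma$ satisfies $\sigma(c_1^2-c_2^2)\le0$. Let $(v_1,v_2)$ be any smooth
pair obeying the boundary conditions in (\ref{itp}). When we subtract the two
integrals in (\ref{rellich}) the normal derivatives cancel, and we obtain
\begin{multline}\label{diff}
\int_\Gamma\left(|c_1n_1-c_2n_2|\,|v_1|^2
+|c_1^2-c_2^2|\,|h\nabla_\Gamma v_1|^2\right)\\
\lesssim\sum_{j=1}^2\left(\kappa\|v_j\|_1^2+h^{-2}\|P_jv_j\|_0^2\right).
\end{multline}
Under (\ref{aniso}), the choice $v_j=u_j$ gives (\ref{f1}).

Under (\ref{iso}), this choice gives $\|f\|_\Gamma^2\lesssim\kappa E^2$, and we
will apply (\ref{diff}) once more, to tangential derivatives. We have
$$P_j=c_j^{1/2}(h^2\Delta+V_j)c_j^{1/2},\qquad
V_j=zn_j/c_j-h^2c_j^{-1/2}\Delta(c_j^{1/2}).$$
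Put $w_j=c_j^{1/2}u_j$ and $w=w_1-w_2$. By (\ref{iso}), the boundary conditions
in (\ref{itp}) are equivalent to $w=\partial_\nu w=0$ on $\Gamma$. The equations
$(h^2\Delta+V_j)w_j=0$ give
\begin{equation}\label{bi}
h^2\Delta w=V_2w_2-V_1w_1,\qquad
h^2\Delta(V_jw_j)=[h^2\Delta,V_j]w_j-V_j^2w_j.
\end{equation}
Hence $\|h^4\Delta^2w\|_0\lesssim E$. The classical estimate
$\|w\|_{H^4(\Omega)}\le C\|\Delta^2w\|_{L^2(\Omega)}$ for
$w\in H^4\cap H_0^2(\Omega)$ (see \cite[Chapter 2]{LM}), multiplied by $h^4$ and
interpolated with $\|w\|_0\lesssim E$, now yields $\|w\|_4\lesssim E$. For small
$h$, $|V_2-V_1|$ is bounded below on a fixed neighbourhood $U$ of $\Gamma$ in
$\overline\Omega$, and there
\begin{equation}\label{recover}
w_1=(V_2-V_1)^{-1}(h^2\Delta+V_2)w,\qquad w_2=w_1-w.
\end{equation}
Therefore $\|(h\partial)^\alpha w_j\|_{L^2(U)}\lesssim E$ for $|\alpha|\le2$.

Let $Y$ be a smooth vector field supported in $U$ and tangent to $\Gamma$, and
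take $v_j=c_j^{-1/2}hYw_j$. Like $w$, the function $Yw$ vanishes to second order
on $\Gamma$, so $(v_1,v_2)$ obeys the boundary conditions. Since
$P_jv_j=c_j^{1/2}[h^2\Delta+V_j,hY]w_j$, we have
$\|v_j\|_1+h^{-1}\|P_jv_j\|_0\lesssim E$. Thus (\ref{diff}) gives
$\|hY(c_1^{1/2}f)\|_\Gamma^2\lesssim\kappa E^2$. Finitely many such fields span
the tangent spaces of $\Gamma$, and (\ref{f1}) follows.
\eproof

\noindent
{\bf Remark 4.} The smoothness of the solutions is a classical fact about one
fixed $\lambda$. We recall why it holds even if we only assume
$u_j\in L^2(\Omega)$. Under (\ref{aniso}), we have $(c_1N_1-c_2N_2)f=0$, where
the Dirichlet-to-Neumann maps $N_j$ at the fixed non-real $\lambda$ are classical
pseudo-differential operators with principal symbol $|\xi'|$ (see
\cite[Chapter 7]{T}). As $c_1\neq c_2$, this equation is elliptic, so $f$ is
smooth, and so are the $u_j$. Under (\ref{iso}), $w$ has zero Cauchy data and
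$\Delta w\in L^2$, so $w\in H_0^2(\Omega)$. If $w_1,w_2\in H^m(\Omega)$ for an
integer $m\ge0$, then $\Delta^2w\in H^{m-1}$ by (\ref{bi}), and hence
$w\in H^{m+3}$. By (\ref{recover}) and interior regularity,
$w_1,w_2\in H^{m+1}(\Omega)$, and we conclude by induction.

\section{Some facts about $h$-$\Psi$DOs}

Let $r_0(x',\xi')=|\xi'|^2$ be the principal symbol of $-\Delta_\Gamma$ for the
metric induced by ${\bf R}^d$. We use only the ordinary symbol classes $S^m$ on
$T^*\Gamma$, defined by
$$|\partial_{x'}^\alpha\partial_{\xi'}^\gamma a|
\le C_{\alpha,\gamma}(1+|\xi'|)^{m-|\gamma|}.$$
Denote by $\Psi^m$ the corresponding $h$-pseudo-differential operators
($h$-$\Psi$DOs), by $\Psi^{-\infty}$ their intersection, and by $\Op$ a
quantization. Operators in $\Psi^m$ are bounded from $H^s(\Gamma)$ to
$H^{s-m}(\Gamma)$, uniformly in $h$ for the semi-classical norms. For
$a\in S^m$ and $b\in S^{m'}$ one has
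\begin{equation}\label{calc}
\Op(a)\Op(b)-\Op(ab)\in h\Psi^{m+m'-1},\qquad
\Op(a)^*-\Op(\bar a)\in h\Psi^{m-1}.
\end{equation}
A semi-classical differential operator of order $m$ equals the quantization of
its principal symbol modulo $h\Psi^{m-1}$. All this is uniform for bounded
families of symbols; see \cite[Chapter 14]{Z}. We need the following easy case of
G{\aa}rding's inequality.

\begin{lemma}\label{garding}
Let $p_1\in S^2$, $p_2\in S^1$, $p_3\in S^0$, with $p_1,p_3$ real, and let
$\delta>0$. Suppose that on $T^*\Gamma$, for all $F,G\in{\bf C}$,
$$p_1|F|^2+2\re(p_2F\bar G)+p_3|G|^2\ge\delta\left((1+r_0)|F|^2+|G|^2\right).$$
Then, for all $f,g\in C^\infty(\Gamma)$,
$$\re\big(\langle\Op(p_1)f,f\rangle+2\langle\Op(p_2)f,g\rangle
+\langle\Op(p_3)g,g\rangle\big)
\ge-Ch\left(\|f\|_{1,\Gamma}^2+\|g\|_\Gamma^2\right).$$
\end{lemma}

{\it Proof.} The hypothesis gives $p_3\ge\delta$ and
$p_1-|p_2|^2/p_3\ge\delta(1+r_0)$. Hence $e_3=p_3^{1/2}\in S^0$,
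$e_2=p_2/e_3\in S^1$ and $e_1=(p_1-|e_2|^2)^{1/2}\in S^1$. By (\ref{calc}), the
expression to be estimated equals
$$\|\Op(e_1)f\|_\Gamma^2+\|\Op(e_2)f+\Op(e_3)g\|_\Gamma^2
+{\cal O}(h)\left(\|f\|_{1,\Gamma}^2+\|g\|_\Gamma^2\right).$$
\eproof

\section{The flux inequality}

On $T^*\Gamma\times Z$ define
$$\beta_j(x',\xi',z)=c_j(x')n_j(x')-\bar z\,c_j(x')^2\,r_0(x',\xi').$$
For a real function $\chi\in C_0^\infty(T^*\Gamma\times Z)$ and a number
$s\in{\bf C}$, put
$$I_j(\chi,s)=\re\big\langle\Op(\chi)\left(\Op(\beta_j)f-sg\right),\,
\Op(\chi)(g-sf)\big\rangle,$$
where $f,g$ are the Cauchy data of our solution and $z$ is a parameter in the
symbols.

\begin{prop}\label{flux}
For every such $\chi$ and $s$ there is a constant $C>0$ such that
\begin{equation}\label{fluxineq}
I_j(\chi,s)\ge-C\kappa^{-1}\Phi,\qquad j=1,2.
\end{equation}
\end{prop}

{\it Proof.} We drop the index $j$, except in $\Phi_j$. Let
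$(t,x')\in[0,2t_0)\times\Gamma$ be the Euclidean normal coordinates, $t$ being
the distance to $\Gamma$, and set $D=(ik)^{-1}\partial_t$. Then $g=cDu|_{t=0}$
and $\Phi_j(v)=\re\langle cDv,v\rangle$. Since $h^2\partial_t^2=-zD^2$, we can
write
\begin{equation}\label{normal}
P=-zc\left(D^2-hbD-A\right).
\end{equation}
Here $b$ is a function and $A=A(t)$ is a second order semi-classical
differential operator on $\Gamma$; both $b$ and the coefficients of $A$ are
bounded in $C^\infty$ uniformly in $k$. The principal symbol of $A(0)$ is
$n/c-\bar zr_0=\beta/c^2$.

Let ${\cal M}$ be the class of functions of the form
$$v=R_0(t)u+R_1(t)Du,$$
where the operators $R_0(t),R_1(t)$ vanish for $t\ge t_0$ and are bounded in
$\Psi^{-\infty}$, together with each of their $t$-derivatives, uniformly in $t$
and $k$. We extend these functions by zero to $\Omega$. They satisfy
\begin{equation}\label{M}
\|v\|_0\lesssim E,\qquad \|v|_{t=0}\|_\Gamma\lesssim\|f\|_\Gamma+\|g\|_\Gamma.
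\end{equation}

We claim that $Pv\in h{\cal M}$ for every $v\in{\cal M}$. Write $\equiv$ for
equality modulo $h{\cal M}$. When $D$ falls on $R_0$ or $R_1$ it produces a
factor of size $h$, and $D^2u=Au+hbDu$ by (\ref{normal}). Hence
\begin{equation}\label{Dv}
Dv\equiv R_1Au+R_0Du.
\end{equation}
In particular $D$ preserves ${\cal M}$. Using (\ref{Dv}) twice, and then the
fact that $[A,R_0],[A,R_1]\in h\Psi^{-\infty}$, we get
$$D^2v\equiv R_0Au+R_1ADu\equiv Av.$$
By (\ref{normal}) this proves the claim. It now follows from (\ref{green}) and
(\ref{M}) that
\begin{equation}\label{pos}
\Phi_j(v)\ge-h^{-1}\|Pv\|_0\|v\|_0\ge-CE^2,\qquad v\in{\cal M}.
\end{equation}

Choose a smooth function $\phi(t)$ with $\phi(0)=1$ and $\phi(t)=0$ for
$t\ge t_0$, and take
$$v=\phi(t)\Op(\chi)(cDu-su).$$
Then $v|_{t=0}=\Op(\chi)(g-sf)$. By (\ref{Dv}), (\ref{M}) and (\ref{calc}), the
three functions
$$cDv|_{t=0},\qquad c\Op(\chi)\left(cA(0)f-sc^{-1}g\right),\qquad
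\Op(\chi)\left(\Op(\beta)f-sg\right)$$
differ by ${\cal O}(h)(\|f\|_\Gamma+\|g\|_\Gamma)$ in $L^2(\Gamma)$. So
(\ref{pos}) gives
$$I_j(\chi,s)\ge-CE^2-Ch\left(\|f\|_\Gamma^2+\|g\|_\Gamma^2\right),$$
and (\ref{fluxineq}) follows from (\ref{ap}) and $h\le\kappa^{-1}$.
\eproof

\section{Eigenvalue-free regions}

The quantity $I_j(\chi,s)$ is the quantization of $\chi^2q_{\beta_j,s}$, where
$q_{\beta,s}$ is the following Hermitian form in $(F,G)\in{\bf C}^2$:
\begin{equation}\label{q}
\begin{split}
q_{\beta,s}(F,G)&=\re\left((\beta F-sG)\overline{(G-sF)}\right)\\
&=-\re(\beta\bar s)|F|^2+\re\left((\beta+|s|^2)F\bar G\right)-(\re s)|G|^2.
\end{split}
\end{equation}
Likewise $\Phi$ corresponds to $\re(F\bar G)$. The next lemma compares these
forms.

\begin{lemma}\label{alg}
Let $\beta_1\neq\beta_2$ be complex numbers and let $\delta>0$. There exist
$a_1,a_2\ge0$ and $s_1,s_2\in{\bf C}$ such that, for all $(F,G)\neq(0,0)$,
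\begin{equation}\label{point}
\re(F\bar G)+\sum_{j=1}^2a_jq_{\beta_j,s_j}(F,G)<\delta\left(|F|^2+|G|^2\right).
\end{equation}
\end{lemma}

{\it Proof.} Up to exchanging the indices, there are three cases.

Case 1. Neither $\beta_1$ nor $\beta_2$ lies in $(-\infty,0]$. Choose $s_j$ with
$s_j^2=\beta_j$ and $\re s_j>0$. Then $q_{\beta_j,s_j}=-(\re s_j)|G-s_jF|^2$.
Since $s_1\neq s_2$, the sum of these two forms is negative definite, and we take
$a_1=a_2$ large.

Case 2. $\beta_1<0$. With $s_1=0$, $a_1=-1/\beta_1$, $a_2=0$, the left-hand side
of (\ref{point}) is zero.

Case 3. $\beta_1=0$. With $s_1=\delta/2$, $a_1=s_1^{-2}$, $a_2=0$, the left-hand
side is $2\re(F\bar G)-s_1^{-1}|G|^2\le s_1|F|^2$.
\eproof

\begin{Theorem}\label{strip}
If (\ref{iso}) or (\ref{aniso}) holds, there is $\kappa_0\ge1$ such that
(\ref{itp}) has only the zero solution whenever $\lambda=k^2$, $\re\lambda\ge0$
and $\im k\ge\kappa_0$.
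\end{Theorem}

{\it Proof.} With $\sigma$ the sign of $c_1n_1-c_2n_2$, we have on
$T^*\Gamma\times Z$
$$\sigma\re(\beta_1-\beta_2)=|c_1n_1-c_2n_2|+(\re z)\,|c_1^2-c_2^2|\,r_0>0.$$
So Lemma \ref{alg} applies at every point. Fix $\delta=(4C_0)^{-1}$, where $C_0$
is the constant in (\ref{ap}).

The inequality (\ref{point}) is strict on the unit sphere of ${\bf C}^2$, so it
persists near the given point with the same constants $a_j,s_j$. We may therefore
cover the compact set $K=\{r_0\le\delta^{-2}\}\times Z$ by relatively compact
open sets $U_1,\dots,U_L\subset T^*\Gamma\times Z$ such that (\ref{point}) holds
on $U_\ell$ with constants $a_{j\ell},s_{j\ell}$. On the complement $U_0$ of $K$
we simply have
$$\re(F\bar G)\le\delta^{-1}|F|^2+\delta|G|^2\le\delta\left(r_0|F|^2+|G|^2\right).$$
Take smooth real functions $\psi_\ell$ supported in $U_\ell$ with
$\sum_{\ell=0}^L\psi_\ell^2=1$. Multiply the inequality valid on $U_\ell$ by
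$\psi_\ell^2$ and add. With $\chi_{j\ell}=a_{j\ell}^{1/2}\psi_\ell$, we obtain on
all of $T^*\Gamma\times Z$
\begin{equation}\label{global}
\re(F\bar G)+\sum\chi_{j\ell}^2\,q_{\beta_j,s_{j\ell}}(F,G)
\le\delta\left((1+r_0)|F|^2+|G|^2\right).
\end{equation}
Here and below the sums run over $j=1,2$ and $1\le\ell\le L$. The functions
$\chi_{j\ell}\in C_0^\infty(T^*\Gamma\times Z)$ and the numbers $s_{j\ell}$ have
been chosen independently of $k$.

By (\ref{q}) and (\ref{global}), the symbols
$$p_1=2\delta(1+r_0)+\sum\chi_{j\ell}^2\re(\beta_j\bar s_{j\ell}),\qquad
p_3=2\delta+\sum\chi_{j\ell}^2\re s_{j\ell},$$
$$p_2=-\frac12-\frac12\sum\chi_{j\ell}^2\left(\beta_j+|s_{j\ell}|^2\right)$$
satisfy the hypothesis of Lemma \ref{garding}, uniformly in $z\in Z$. In view of
(\ref{calc}), the conclusion of that lemma reads
$$\Phi+\sum I_j(\chi_{j\ell},s_{j\ell})
\le(2\delta+Ch)\left(\|f\|_{1,\Gamma}^2+\|g\|_\Gamma^2\right).$$
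We bound the sum from below by Proposition \ref{flux}, and the right-hand side
from above by Proposition \ref{apriori}. Since $2\delta C_0=\frac12$ and
$h\le\kappa^{-1}$, this gives
$$0\le\Phi\le\left(\tfrac12+C'\kappa^{-1}\right)\Phi$$
with $C'$ independent of $k$. For $\kappa>2C'$ it follows that $\Phi=0$, and then
$u_1=u_2=0$ by (\ref{ap}).
\eproof

{\it Proof of Theorem \ref{main}.} Let $\lambda=k^2$ be a transmission eigenvalue
with $\re\lambda\ge0$ and $\kappa=\im k\ge0$. By Theorem \ref{strip},
$\kappa<\kappa_0$. Since $(\re k)^2=\re\lambda+\kappa^2$,
$$|\im\lambda|=2\kappa\left(\re\lambda+\kappa^2\right)^{1/2}
<2\kappa_0^2\left(\re\lambda+1\right)^{1/2}.$$
Thus $\lambda$ lies outside the region (\ref{region}) with $C=2\kappa_0^2$.
\eproof

\end{document}
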